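\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dvol}{\mathrm{dvol}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wres}{wres}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\scal}{scal}

\begin{document}

\title{The pole at zero of the eta function on spaces with edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

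\begin{abstract}
We determine, in every dimension and every stratification depth, the largest order of the pole at $s=0$ of the eta function of an allowable Dirac-type operator in the sense of Piazza and Vertman. On a simple edge space the pole is at most simple and we give a local formula for its residue. A pole can occur precisely when the dimension is odd and at least five and the edge has positive dimension. No evenness or parity condition is imposed. For an arbitrary symmetric elliptic wedge operator of first order satisfying a Witt condition, we prove that the order of the pole is at most the depth. This extends the regularity theorem of Atiyah, Patodi and Singer to stratified spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{The eta function on closed manifolds}
Let $D$ be a self-adjoint elliptic differential operator of first order on a closed manifold of dimension $m$. Its eta function \cite{APS1}
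\[
\eta(D,s)=\sum_{\lambda\neq0}\sign(\lambda)\,|\lambda|^{-s},\qquad \Re s\gg0,
\]
is a sum over the eigenvalues and continues meromorphically to $\C$. For a classical pseudodifferential operator $T$ we write
\[
\wres(T)=(2\pi)^{-m}\Big(\int_{|\xi|=1}\tr\sigma_{-m}(T)(w,\xi)\,dS(\xi)\Big)|dw|
\]
for its residue density \cite{Wo}. The residue of $\eta(D,s)$ at zero is $\int\wres(\sign D)$. This integral vanishes by the work of Atiyah, Patodi and Singer \cite{APS3}, see also Gilkey \cite{Gi1} and Wodzicki \cite{Wo}. Hence the eta invariant $\eta(D,0)$ exists.

For a spin Dirac operator in odd dimension, twisted by any unitary connection, Bismut and Freed \cite{BF} proved the pointwise estimate $\tr(De^{-tD^2})(p,p)=O(t^{1/2})$. In particular,
\begin{equation}\label{BF}
\wres(D|D|^{-n-1})=0\qquad\text{for all integers }n\geq0 .
\end{equation}

\subsection{The eta function on singular spaces}
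For conical singularities eta functions were studied by Cheeger \cite{Ch1,Ch2} and Lesch \cite{Le}. Piazza and Vertman \cite{PV1} treat simple edge spaces, that is, stratified spaces of depth one. They consider \emph{allowable} operators $D=D_0+P$. Here $D_0$ is \emph{geometric}, i.e.\ a Gauss--Bonnet, signature or spin Dirac operator twisted by a flat unitary bundle, and $P$ is an edge differential operator of first order.

Under evenness assumptions on the metric and a parity assumption on $D$, they prove in \cite[Theorem 1.2]{PV1} that $\eta(D,s)$ is regular at zero in one of four parity cases, and for certain boundaries. In two of the other cases they allow a simple pole, and in the last one a double pole. Their description of the residue involves terms that are global on the links, and in \cite[\S12.1]{PV1} they ask for an explicit one.

For unperturbed operators more has been proved since. Albin and Gell-Redman \cite{AGR} constructed the heat kernel of the Dirac operator of a Clifford module in arbitrary depth $k$, for totally geodesic wedge metrics. They showed that the poles of the zeta function have order at most $k+1$, and they obtained the eta invariant by Getzler rescaling \cite[\S6.2]{AGR}. This was used in \cite{PV2} to extend the Atiyah--Patodi--Singer theorem to arbitrary depth. Getzler rescaling does not apply to a general allowable perturbation. Indeed, we shall see that adding a constant to the spin Dirac operator can create a pole.

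\subsection{Statement of the main results}
Let $M$ be the regular part of a compact smoothly stratified pseudomanifold of dimension $m$ and depth $k$, and let $M_c$ be its resolution to a manifold with corners. The metrics of geometric operators are always assumed to be \emph{asymptotically conic} (Definition \ref{def-conic}). In depth one this means $g=dx^2+x^2\kappa+g^B+O(x)$, with no evenness condition. Our \emph{Witt condition} (Definition \ref{def-witt}) follows from the geometric Witt condition of \cite{PV1}. Thus all operators in \cite[Theorem 1.2]{PV1} are covered.

For a density $a$ with poles along $\partial M_c$, we denote by $\Res_k(a)$ the coefficient of $dx_1\cdots dx_k/(x_1\cdots x_k)$ in $a$, integrated over the corners of codimension $k$. Here the $x_i$ are boundary defining functions. Our first result concerns depth one.

\begin{thm}\label{A}
Let $D=D_0+P$ be an allowable operator on a simple edge space, satisfying the Witt condition.
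\begin{enumerate}
\item[(i)] The pole of $\eta(D,s)$ at zero is at most simple, with residue
\[
-\int_0^1\Res_1\wres\big(P\,|D_0+\tau P|^{-1}\big)\,d\tau .
\]
\item[(ii)] If $m$ is even, if $m=3$, or if the singularities are isolated, then $\eta(D,s)$ is regular at zero.
\end{enumerate}
Conversely, let $m\geq5$ be odd and $1\leq b\leq m-2$. Then there are a spin edge space of dimension $m$ with edges of dimension $b$, and a real function $V\in C^\infty(M_c)$, such that $\eta(D_0+V,s)$ has a pole at zero, where $D_0$ is the spin Dirac operator. The metric is admissible and the geometric Witt condition holds, both in the sense of \cite{PV1}. For $b=1$ one can take $V$ constant.
\end{thm}

The operators $D_0+\tau P$ are elliptic near $\partial M_c$, which is all that the formula requires. The residue is thus the integral over $\partial M_c$ of an expression in finitely many jets of the coefficients. The terms that are global on the links contribute nothing. This answers the question about the residue in \cite[\S12.1]{PV1}. In the setting of that paper, the $\Gamma$-eta function of a Galois covering has the same polar part as $\eta(D,s)$, see \cite[\S10.3]{PV1}, so Theorem \ref{A} applies to it as well.

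Our second result gives the exact order in arbitrary depth. Note that $k\leq m-1$.

\begin{thm}\label{B}
Let $1\leq k\leq m-1$ and $k'=\min(k,m-2)$. Consider all allowable operators satisfying the Witt condition on spaces of dimension $m$ and depth $k$. The largest order of the pole of $\eta(D,s)$ at zero is
\[
\begin{cases}
k' &\text{if $m\geq5$ is odd},\\
k'-1&\text{if $m\geq4$ is even},\\
0&\text{if $m\leq3$}.
\end{cases}
\]
It is attained with $P$ a bounded scalar potential. Moreover, for all these operators,
\begin{equation}\label{leading}
\lim_{s\to0}s^k\eta(D,s)=-\int_0^1\Res_k\wres\big(P\,|D_0+\tau P|^{-1}\big)\,d\tau .
\end{equation}
\end{thm}

The proofs rest on the following statement about the unperturbed operators. For totally geodesic metrics the existence of their eta invariant is due to Albin and Gell-Redman. We remove that restriction, by a different argument.

\begin{thm}\label{C}
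If $D_0$ is geometric and satisfies the Witt condition, then $\eta(D_0,s)$ is holomorphic for $\Re s>-1$, in any depth.
\end{thm}

Finally, the bound by the depth needs no Clifford structure at all.

\begin{thm}\label{D}
Let $D$ be any symmetric elliptic wedge differential operator of first order that satisfies the Witt condition. Then $\eta(D,s)$ is meromorphic on $\C$, and its pole at zero has order at most $k$.
\end{thm}

By Theorem \ref{B} this bound is attained for every $k$.

\subsection{Methods and their origin}
We do not use a heat calculus. In \S\ref{sec-cont} we continue the eta function by rescaling and induction on the depth. The use of scaling follows Br\"uning and Seeley \cite{BS2} and Hartmann, Lesch and Vertman \cite{HLV}. We combine it with finite propagation speed as in \cite{CGT}, and we work with the vertical APS domain of \cite{AGR}. On cones, the relation between logarithmic heat coefficients and residue traces is studied by Gil and Loya \cite{GL}.

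In \S\ref{sec-top} we apply the $K$-theoretic argument of \cite{APS3} to a residue trace of the kind considered by Melrose and Nistor \cite{MN}. Bohlen \cite{Bo} lowers the order of the pole in a similar way for bisingular operators. The proof of Theorem \ref{C} in \S\ref{sec-geo} adapts the invariance theory of Gilkey and of Atiyah, Bott and Patodi \cite{Gi2,ABP} to the directions along a stratum. The upper bounds for allowable operators are derived in \S\ref{sec-upper}, and the examples are in \S\ref{sec-ex}.

\section{Wedge geometry and the Witt condition}

\subsection{Wedge metrics and wedge operators}
We refer to \cite{ALMP} and \cite[\S1.1]{AGR} for the resolution $M_c$, and recall its local structure. A point of a singular stratum of dimension $b$ has a neighbourhood whose preimage in $M_c$ is a \emph{distinguished chart}
\[
[0,\eps)_x\times U_y\times F,\qquad U\subset\R^b\text{ open}.
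\]
Here $F$ is the resolution of the link and $\dim F\geq1$. The stratum has depth $1+\operatorname{depth}F$, and the regular part has depth $0$. A stratum of depth $l\geq1$ has dimension at most $m-1-l$.

Let $\rho$ be a product of defining functions of all boundary hypersurfaces. In a distinguished chart we may take $\rho=x\rho_F$. The edge vector fields $\mathcal V_e$ are spanned there over the smooth functions by
\begin{equation}\label{fields}
\rho\,\partial_x,\qquad\rho\,\partial_{y_1},\dots,\rho\,\partial_{y_b},\qquad\mathcal V_e(F).
\end{equation}
If $F$ is closed, then $\rho_F=1$ and $\mathcal V_e(F)$ consists of all vector fields. The edge vector fields are the sections of a bundle ${}^eTM_c$, and they generate the differential operators $\Diff^*_e$, see \cite{Ma,ALMP}.

A \emph{wedge tensor} is $\rho^2$ times a smooth symmetric bilinear form on ${}^eTM_c$. It is a \emph{wedge metric} if this form is positive definite. For a wedge metric $g$, the manifold $(M,\rho^{-2}g)$ is complete and has bounded geometry, and $d\log\rho$ is bounded with all its derivatives.

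\begin{defn}\label{def-conic}
A wedge metric is \emph{asymptotically conic} if every singular point has a distinguished chart in which
\begin{equation}\label{conic}
g=dx^2+x^2\kappa(y)+g^B+x\,q .
\end{equation}
Here $\kappa(y)$ is a smooth family of wedge metrics on $F$, $g^B$ is a metric on $U$, and $q$ is a wedge tensor.
\end{defn}

All operators act on half-densities with values in a Hermitian bundle over $M_c$, and $\|\cdot\|$ is the $L^2$-norm. A \emph{wedge operator} is an element $D\in\rho^{-1}\Diff^1_e$. It is elliptic if the edge symbol of $\rho D$ is invertible off the zero section, up to the boundary.

The geometric operators are symmetric elliptic wedge operators. In odd dimension, signature operator means odd signature operator. Following \cite{PV1}, we call a symmetric elliptic wedge operator $D$ \emph{allowable} if $D=D_0+P$ with $D_0$ geometric and $P\in\Diff^1_e$.

\subsection{The Witt condition}
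\begin{defn}\label{def-witt}
A symmetric elliptic wedge operator $D$ satisfies the \emph{Witt condition}, or is a \emph{Witt operator}, if
\begin{equation}\label{W}
\|\rho^{-1/2}u\|\leq C\big(\|\rho^{1/2}Du\|+\|u\|\big),\qquad u\in C_c^\infty(M).
\end{equation}
\end{defn}

To a distinguished chart we associate the model space $Z=[0,\infty)\times\R^b\times F$, with $\rho=x\rho_F$ and with a metric of the form $dx^2+x^2\kappa+|dy|^2$. We identify the bundle with a pull-back from $F$ and put
\[
\delta_{r,y}(x,y',z)=(rx,\,y+ry',\,z),\qquad D_{r,y}=r\,\delta_{r,y}^*D,\qquad Q_{r,y}=\delta_{r,y}^*Q
\]
for a wedge operator $D$ and for $Q\in\Diff^1_e$. The maps $\delta_{r,y}$ preserve the vector fields \eqref{fields}. Hence, over any compact subset of $Z$, both families are smooth in $(r,y)$ up to $r=0$. The operators $N=D_{0,y}$ are the \emph{normal operators} of $D$. They do not change when an element of $\Diff^1_e$ is added to $D$.

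\begin{lemma}\label{normal}
A symmetric elliptic wedge operator is a Witt operator if and only if each of its normal operators satisfies
\begin{equation}\label{N}
\|\rho^{-1/2}u\|\leq C\|\rho^{1/2}Nu\|
\end{equation}
for all smooth $u$ with compact support in the interior of $Z$. In that case \eqref{N} also holds with $N$ replaced by $N+i\xi$, uniformly in $\xi\in\R$.
\end{lemma}

\begin{proof}
To obtain \eqref{N}, apply \eqref{W} to $(\delta_{r,y})_*u$, multiply by $r^{1/2}$ and let $r\to0$.

Conversely, let $u$ be supported in $\{x+|y|<\eps\}$ and let $N=D_{0,0}$. Uniform ellipticity and \eqref{N} give $\|\rho^{1/2}(D-N)u\|\leq C\eps\|\rho^{1/2}Nu\|$. So \eqref{W} holds for such $u$ when $\eps$ is small. We patch with a partition of unity built from functions of $(x,y)$ in the charts and from functions of compact support in $M$. Its commutators with $D$ are bounded, and \eqref{W} follows.

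For the last claim put $A=\rho^{1/2}N\rho^{1/2}$, $v=\rho^{-1/2}u$ and $w=(A+i\xi\rho)v$. The imaginary part of $\langle w,v\rangle$ gives $|\xi|\,\|\rho^{1/2}v\|^2\leq\|w\|\|v\|$. Since $|[A,\rho]|\leq C\rho$, expanding $\|w\|^2$ gives
\[
\|Av\|^2\leq\|w\|^2+C|\xi|\,\|\rho^{1/2}v\|^2\leq\|w\|^2+C\|w\|\|v\|.
\]
Together with $\|v\|\leq C\|Av\|$ this yields $\|v\|\leq C'\|w\|$.
\end{proof}

In depth one, the geometric Witt condition of \cite{PV1} reads as follows. In the spin case the Dirac operators of the links have no spectrum in $(-\frac12,\frac12)$. In the case of forms, the non-zero eigenvalues of the Hodge Laplacians of the links are at least $1$, and the links have no cohomology in degree $\frac12\dim F$.

\begin{lemma}
In depth one the geometric Witt condition implies the Witt condition.
\end{lemma}

\begin{proof}
For the spin Dirac operator and for $d+d^*$ the normal operator is
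\[
N=N'+x^{-1}T,\qquad N'=c(dx)\partial_x+\sum c(dy_i)\partial_{y_i}.
\]
Here $T$ is a self-adjoint elliptic operator on $F$ that anticommutes with the Clifford multiplications $c(dx)$ and $c(dy_i)$. So $T$ anticommutes with the symmetric operator $x^{1/2}N'x^{1/2}$, and $\|x^{1/2}Nx^{1/2}v\|\geq\|Tv\|$. It remains to see that $T$ is invertible.

In the spin case the eigenvalues of $T$ are, up to sign, those of the Dirac operator of $F$. For forms they are, up to sign, $p-\frac12\dim F$ for each harmonic $p$-form on $F$, and
\[
\tfrac12\pm\big(\lambda+(p+\tfrac12-\tfrac12\dim F)^2\big)^{1/2}
\]
for each eigenvalue $\lambda$ of the Laplacian on coexact $p$-forms \cite[\S5]{BS1}. None of these numbers is zero. Finally, the odd signature operator is a summand of $d+d^*$ composed with a unitary bundle map.
\end{proof}

Under the geometric Witt condition an allowable operator is essentially self-adjoint \cite[\S2.1]{PV1}. So the extension constructed next is the one used in \cite{PV1}.

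\section{Meromorphic continuation of eta and zeta functions}\label{sec-cont}

\subsection{Functional calculus}
Let $W$ be either $M_c$ or a model space $Z$. Since $\rho$ is unbounded on $Z$, we use the weight $\varrho=\rho/(1+\rho)$. The metric $\varrho^{-2}g$ is again complete with bounded geometry. We define $\cH_+\subset L^2\subset\cH_-$ by the norms
\[
\|u\|_+=\|\varrho^{-1/2}u\|_{H^1(\varrho^{-2}g)},\qquad\|u\|_-=\|\varrho^{1/2}u\|.
\]

A \emph{Witt family} on $W$ is a smooth family $D=D_\tau$ of symmetric wedge operators, with $\tau$ in a compact manifold with corners, that has two properties. First, $\varrho D$ is uniformly elliptic for $\varrho^{-2}g$, and its coefficients are bounded with all derivatives, including those in $\tau$. Second,
\begin{equation}\label{W2}
\|u\|_+\leq C\big(\|Du\|_-+\|u\|\big),\qquad u\in\cH_+ .
\end{equation}

On $M_c$ the estimate \eqref{W2} is equivalent to \eqref{W}, by uniform ellipticity and density of test sections. On $Z$ it holds for every normal operator satisfying \eqref{N}. To see this, apply \eqref{N} to $\theta(\rho)u$, where from now on $\theta\in C_c^\infty([0,2))$ equals $1$ on $[0,1]$, and note that $[N,\theta(\rho)]$ is bounded. The estimate \eqref{W2} is stable under perturbations of small norm from $\cH_+$ to $\cH_-$. By the first step in the proof of Lemma \ref{normal}, the normal operators of a Witt family satisfy \eqref{N}.

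Let $\cP$ be the space of functions on $\R$ whose Fourier transform lies in $C_c^\infty(\R)$. Compact subsets of $W$ are allowed to meet the boundary.

\begin{prop}\label{calculus}
Let $D$ be a Witt family on $W$.
\begin{enumerate}
\item[(i)] $D$ is self-adjoint on $\{u\in\cH_+:Du\in L^2\}$.
\item[(ii)] Let $Q\in\Diff^1_e$ be a smooth family supported in a compact set, and let $\varphi$ be a Schwartz function. Then $Q\varphi(hD)$ is trace class, and is smooth in $\tau$ and $h>0$ in trace norm. Each $\tau$-derivative grows at most like a power of $1/h$ as $h\to0$. On $M_c$ the resolvent lies in the Schatten class $\mathcal C_{2m}$.
\item[(iii)] Let $\varphi\in\cP$. Then $\varphi(hD)u$ is supported in, and depends only on $D$ in, the $Ch$-neighbourhood of the support of $u$ with respect to $g$. The constant $C$ depends only on $\varphi$ and on a bound for the principal symbol of $D$.
\end{enumerate}
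\end{prop}

\begin{proof}
(i) For $u\in\cH_+$, symmetry gives $|\Im\lambda|\,\|u\|^2\leq\|(D-\lambda)u\|_-\|u\|_+$. With \eqref{W2} we obtain
\begin{equation}\label{resolvent}
\|u\|_+\leq C(1+|\lambda|)^2|\Im\lambda|^{-1}\|(D-\lambda)u\|_- .
\end{equation}
Suppose that $v\in\cH_-^*=\varrho^{1/2}L^2$ annihilates the range of $D-\lambda$. Then $Dv=\bar\lambda v$, so $v\in\cH_+$ by elliptic regularity, and $v=0$ by \eqref{resolvent}. Thus $D-\lambda:\cH_+\to\cH_-$ is invertible for $\lambda\notin\R$. This implies (i).

(ii) By \eqref{resolvent}, all $\tau$-derivatives of $(D-\lambda)^{-1}:\cH_-\to\cH_+$ are polynomially bounded in $|\lambda|$ and $|\Im\lambda|^{-1}$. The Helffer--Sj\"ostrand formula \cite[Ch.~8]{DS} then shows that $\varphi(D)$ is smooth in $\tau$ in operator norm. Each derivative is bounded by a Schwartz seminorm of $\varphi$.

In bounded geometry, multiplication by a function in $L^{2m}$ is an operator of class $\mathcal C_{2m}$ from $H^1$ to $L^2$. We have $\varrho^m\dvol_{\varrho^{-2}g}=\dvol_g$, and compact sets have finite $g$-volume. So, with $R=(D-i)^{-1}$, the family $QR$ is smooth in $\mathcal C_{2m}$ if $Q$ has order zero. If $Q$ has order one, it is smooth in operator norm.

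Let $\chi=1$ if $W=M_c$. If $W=Z$, let $\chi(x,y)$ be a compactly supported function equal to $1$ near the support of $Q$. Then
\[
QR^{n+1}=QR\,\big(\chi R^n+[D,\chi]R^nR\big).
\]
By induction $QR^n$ is smooth in $\mathcal C_{2m/n}$ for all $Q$ of order zero and all $n\leq2m$. One more step shows that $QR^{2m+1}$ is smooth in trace norm for $Q$ of order one. Now write $Q\varphi(hD)=QR^{2m+1}\cdot(D-i)^{2m+1}\varphi(hD)$.

(iii) Bounded functions that are smooth in the interior and have bounded $g$-gradient preserve the domain. Hence the usual energy estimate gives finite propagation speed for $e^{itD}$. The domain is defined by local conditions. So a wave that stays in the region where two operators agree is a wave for both of them. Fourier inversion gives the claim.
\end{proof}

By elliptic regularity the kernel of $Q\varphi(hD)$ is smooth in the interior, jointly with the parameters. Its pointwise trace on the diagonal is a density. The $L^1$-norm of this density is at most the trace norm, and its integral is the trace.

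\subsection{Induction on the depth}
Let $\varphi\in\cP$. Near an interior point we may, by (iii), replace $D$ by a self-adjoint elliptic operator on a torus. The semiclassical functional calculus \cite[Ch.~8]{DS} then gives
\[
\tr\big(Q\varphi(hD)\big)(p,p)\sim\sum_{j\geq-m-1}a_j(Q,D)(p)\,h^j,\qquad h\to0,
\]
locally uniformly in the interior and with all $\tau$-derivatives. The densities $a_j$ are local in $Q$ and $D$. Put $\tilde\varphi(s)=\int_0^\infty\lambda^{s-1}\varphi(\lambda)\,d\lambda$. Taking Mellin transforms on the torus, we find
\begin{equation}\label{local}
a_{-n}(Q,D)=\tilde\varphi(n)\cdot
\begin{cases}
\wres(Q|D|^{-n})&\text{if $\varphi$ is even},\\
\wres(QD|D|^{-n-1})&\text{if $\varphi$ is odd},
\end{cases}
\end{equation}
whenever the integral $\tilde\varphi(n)$ converges. Inside $\wres$, functions of $D$ are always understood as complete symbols.

We say that an object on $W$ has \emph{depth at most $l$} if it is supported in a compact set lying over strata of depth at most $l$. Such a set meets only corners of codimension at most $l$. Let $a$ be a density of depth at most $l$ that is smooth up to an integer power of $\rho$. Then $\int\rho^\alpha a$ is meromorphic in $\alpha$ with poles of order at most $l$, and we set
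\[
\Res_l(a)=\lim_{\alpha\to0}\alpha^l\int\rho^\alpha a .
\]
This does not depend on the choice of $\rho$, and it agrees with the description in the introduction. Finally, for $\Re s\gg0$ we define
\[
\cZ_\varphi(Q,D;s)=\int_0^1h^{s-1}\Tr\big(Q\varphi(hD)\big)\,dh .
\]
We write $\equiv$ for equality up to an entire function of $s$.

\begin{prop}\label{induction}
Let $D$ be a Witt family, let $Q\in\Diff^1_e$ be a smooth family of depth at most $l$, and let $\varphi\in\cP$.
\begin{enumerate}
\item[(i)] $\cZ_\varphi(Q,D;s)$ extends meromorphically to $\C$, with values in the smooth functions of $\tau$. Its poles lie at integers and have order at most $l+1$.
\item[(ii)] $a_j(Q,D)\in\rho^{-j-m}C^\infty(W)\,\dvol_g$, smoothly in $\tau$.
\item[(iii)] $\displaystyle\lim_{s\to-j}(s+j)^{l+1}\cZ_\varphi(Q,D;s)=\Res_l a_j(Q,D)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $Q$ is supported in the interior, all claims follow from the local expansion. This covers $l=0$. Let $l\geq1$, and assume the proposition for $l-1$, on all spaces $W$ and with arbitrary parameters.

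We work near a parameter value $\tau_0$, and in a distinguished chart centred at a singular point of depth at most $l$. Let $N$ be the normal operator of $D_{\tau_0}$ at that point. Choose a compactly supported function $\psi(x,y)$ on $Z$ that equals $1$ on a large ball. For $r_0$ small, $0\leq r\leq r_0$, $|y|\leq2r_0$ and $\tau$ near $\tau_0$, the operators
\[
N+\psi\,(D_{r,y}-N)\,\psi
\]
are small perturbations of $N$. So they form a Witt family with parameters $(\tau,r,y)$. We denote them again by $D_{r,y}$. By Proposition \ref{calculus}(iii) the cutoff does not affect the traces below. By a partition of unity we may assume that $Q$ is supported in $\{x\leq r_0,\ |y|\leq r_0\}$.

Put $\theta_1(x)=-x\theta'(x)$. Let $\omega$ be a smooth function supported in the unit ball of $\R^b$, with integral $1$. For $x\leq r_0$ and $0<h\leq r_0$ we have
\begin{equation}\label{partition}
1=\theta(x/h)+\int_h^{r_0}\theta_1(x/r)\frac{dr}r,\qquad 1=r^{-b}\int\omega\Big(\frac{y'-y}r\Big)dy .
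\end{equation}
We insert this into the integral over the diagonal and rescale. The result is
\begin{align*}
\Tr\big(Q\varphi(hD)\big)={}&h^{-b}\int\Tr\big(\theta\omega\,Q_{h,y}\,\varphi(D_{h,y})\big)\,dy\\
&+\int_h^{r_0}r^{-b-1}\int\Tr\big(\theta_1\omega\,Q_{r,y}\,\varphi(\tfrac hrD_{r,y})\big)\,dy\,dr .
\end{align*}
Multiplying by $h^{s-1}$ and integrating over $(0,r_0)$ gives
\begin{equation}\label{recursion}
\cZ_\varphi(Q,D;s)\equiv\int_0^{r_0}r^{s-b-1}\,\Phi(r,s)\,dr,
\end{equation}
where
\begin{equation}\label{Phi}
\Phi(r,s)=\int\Big[\Tr\big(\theta\omega\,Q_{r,y}\,\varphi(D_{r,y})\big)+\cZ_\varphi(\theta_1\omega\,Q_{r,y},D_{r,y};s)\Big]dy .
\end{equation}

The first summand is smooth in $r\geq0$ by Proposition \ref{calculus}(ii). The operator $\theta_1\omega\,Q_{r,y}$ is supported in $\{1\leq x\leq2\}$, so it has depth at most $l-1$. By induction $\Phi$ is meromorphic in $s$, with values in the smooth functions of $(\tau,r)$ and with poles of order at most $l$. Let $\Phi_n(s)$ be its Taylor coefficients at $r=0$. They contribute $r_0^{s-b+n}\Phi_n(s)/(s-b+n)$ to \eqref{recursion}, and the integrals of the Taylor remainders converge in arbitrarily large half planes. This proves (i).

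Comparing the local expansions of $D$ and $D_{r,y}$, we get
\begin{equation}\label{scaling}
a_j(Q_{r,y},D_{r,y})=r^j\,\delta_{r,y}^*\,a_j(Q,D).
\end{equation}
Write $a_j(Q,D)=\beta\,\rho^{-j-m}\dvol_Z$ with a function $\beta$. The density $\rho^{-m}\dvol_Z$ is invariant under $\delta_{r,y}$. So the left side of \eqref{scaling} equals $(\delta_{r,y}^*\beta)\,\rho^{-j-m}\dvol_Z$. By induction, $\beta(r,y,z)=(\delta_{r,y}^*\beta)(1,0,z)$ is smooth. This proves (ii).

Next we use \eqref{scaling}, and \eqref{partition} in the limit $h\to0$. For $\Re\alpha\gg0$ they give
\[
\int\rho^\alpha a_j(Q,D)=\int_0^{r_0}r^{\alpha-b-j-1}\,\Psi(r,\alpha)\,dr,\qquad
\Psi(r,\alpha)=\int\!\!\int_Z\rho^\alpha\theta_1\omega\,a_j(Q_{r,y},D_{r,y})\,dy .
\]
By induction, $\lim_{\alpha\to0}\alpha^{l-1}\Psi(r,\alpha)=\lim_{s\to-j}(s+j)^l\Phi(r,s)$. Both sides of (iii) equal the coefficient of $r^{b+j}$ in the Taylor series of this function of $r$. The coefficient is understood to be zero if $b+j<0$.
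\end{proof}

We record one more fact about \eqref{Phi}. For $r>0$, undoing the rescaling gives
\begin{equation}\label{unscale}
\Phi(r,s)\equiv r^{b-s}\,\cZ_\varphi\big(\theta_1(x/r)Q,D;s\big),
\end{equation}
and $\theta_1(x/r)Q$ has depth at most $l-1$.

\subsection{Consequences for the spectral functions}
Let $D$ be a Witt operator on $M_c$. For $Q\in\Diff^1_e$ put $\zeta(Q,D;s)=\Tr(Q|D|^{-s})$, where $|D|^{-s}$ is zero on $\ker D$. Recall that $k'=\min(k,m-2)$.

\begin{cor}\label{spectral}
The functions $\eta(D,s)$ and $\zeta(Q,D;s)$ are meromorphic on $\C$, with poles of order at most $k+1$. Moreover:
\begin{enumerate}
\item[(i)] We have
\begin{align*}
\lim_{s\to0}s^{k+1}\eta(D,s)&=\Res_k\wres(\sign D),\\
\lim_{s\to0}s^{k+1}\zeta(Q,D;s+1)&=\Res_k\wres(Q|D|^{-1}).
\end{align*}
\item[(ii)] Let $k\geq1$. The pole of $\zeta(Q,D;s)$ at $s=1$ has order at most $k'+1$. It has order at most $k'$ if $\Res_{k'}\big(\chi\wres(Q|D|^{-1})\big)=0$ for all $\chi\in C^\infty(M_c)$ of depth at most $k'$.
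\item[(iii)] Let $D_\tau=D+\tau P$, with $P\in\Diff^1_e$, be Witt operators for $\tau$ in an interval. Then the polar part of $\eta(D_\tau,s)$ at $s=0$ is smooth in $\tau$. Its derivative is the polar part of $-s\,\zeta(P,D_\tau;s+1)$.
\end{enumerate}
\end{cor}

\begin{proof}
Given $s_0\in\C$, there are even and odd $\varphi\in\cP$ that vanish to any prescribed order at $0$ and have $\tilde\varphi(s_0)\neq0$. This holds because $\cP$ is dense in the Schwartz space and is stable under multiplication by $\lambda$. If $\varphi(0)=0$, then $\Tr(Q\varphi(hD))$ decays rapidly as $h\to\infty$. Hence
\[
\cZ_\varphi(1,D;s)\equiv\tilde\varphi(s)\,\eta(D,s)\quad(\varphi\text{ odd}),\qquad
\cZ_\varphi(Q,D;s)\equiv\tilde\varphi(s)\,\zeta(Q,D;s)\quad(\varphi\text{ even}).
\]
Proposition \ref{induction} and \eqref{local} now give the continuation and (i). They also give (ii) when $Q$ has depth at most $k'$.

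For (ii) it remains to treat $Q$ supported near a stratum of depth $m-1$. There $b=0$, so the integral \eqref{recursion} converges near $s=1$ and does not raise the order of the pole. The order of the pole of $\Phi(r,s)$ is bounded by \eqref{unscale} and the case already treated.

For (iii), note that the $D_\tau$ have a common domain. We compute the trace of $\partial_\tau\varphi(hD_\tau)$ in an eigenbasis of $D_\tau$, using the Helffer--Sj\"ostrand formula. This gives $\partial_\tau\Tr\varphi(hD_\tau)=h\Tr(P\varphi'(hD_\tau))$. Take $\varphi$ odd with $\varphi'(0)=0$ and $\tilde\varphi(0)\neq0$. Then
\[
\partial_\tau\cZ_\varphi(1,D_\tau;s)=\cZ_{\varphi'}(P,D_\tau;s+1)\equiv-s\,\tilde\varphi(s)\,\zeta(P,D_\tau;s+1).
\]
Dividing by $\tilde\varphi(s)$ proves (iii).
\end{proof}

\section{The leading coefficient for general elliptic operators}\label{sec-top}

In even dimension a parity argument suffices. The component of degree $-n$ of the symbol of $|D|^{-1}=(D^2)^{-1/2}$ has parity $(-1)^{n+1}$ under $\xi\mapsto-\xi$. Composition with a differential operator preserves this property. Hence, for every differential operator $Q$,
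\begin{equation}\label{parity}
\wres(Q|D|^{-1})=0\qquad\text{if $m$ is even}.
\end{equation}

For odd dimension we use the algebra $\mathcal S$ of complete classical edge symbols of order at most $0$, with matrix coefficients \cite{Ma,ALN}. By iterating \eqref{fields}, we find local coordinates $w$ on $M_c$ in which $\mathcal V_e$ is spanned by vector fields $v_i\partial_{w_i}$. Here the $v_i$ are monomials in the boundary defining functions. The homogeneous components of an element of $\mathcal S$ have the form $a(w,v_1\xi_1,\dots,v_m\xi_m)$, with $a$ smooth up to the boundary.

Let $D$ be a symmetric elliptic wedge operator. The recursion for the symbol of $(D-\lambda)^{-1}$ produces terms of the form $\rho\cdot a(w,v_1\xi_1,\dots,v_m\xi_m,\rho\lambda)$. Contour integration in $\lambda$ then shows that the idempotent $\Pi_D=\frac12(1+\sign D)$ belongs to $\mathcal S$.

\begin{lemma}\label{idempotent}
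If $m$ is odd, then $\Res_k\wres(\Pi)=0$ for every idempotent $\Pi\in\mathcal S$.
\end{lemma}

\begin{proof}
Passing to the orientation cover of $M_c$ doubles the quantity in question. So we may assume that $M_c$ is oriented.

We first show that $\Res_k\circ\wres$ is a trace. Let $a,a'\in\mathcal S$, with $a$ supported in a coordinate chart. By the composition formula, the matrix trace of the symbol of $[a,a']$ is a sum of $w$-derivatives and $\xi$-derivatives of bilinear differential expressions in $a$ and $a'$. The $\xi$-derivatives do not contribute to $\wres$. Hence $\wres[a,a']=\sum\partial_{w_i}\beta_i\,|dw|$, where the $\beta_i$ are compactly supported and smooth up to a power of $\rho$. Therefore
\[
\int\rho^\alpha\wres[a,a']=-\alpha\sum_i\int\rho^{\alpha}\,\frac{\partial_{w_i}\rho}{\rho}\,\beta_i\,|dw| .
\]
Multiplied by $\alpha^k$, the right side vanishes at $\alpha=0$. A partition of unity gives the trace property.

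Two idempotents $\Pi,\Pi'$ with the same principal symbol are conjugate under the invertible element $\Pi\Pi'+(1-\Pi)(1-\Pi')$. Also, invertible principal symbols lift to invertible elements of $\mathcal S$. So $\Res_k\wres(\Pi)$ depends only, and additively, on the class of the principal symbol in $K^0({}^eS^*M_c)$.

The fibres of ${}^eS^*M_c$ are spheres of even dimension. The trivial line bundle and the positive eigenbundle of the symbol of the odd signature operator restrict to a basis of their rational $K$-theory, cf.\ \cite[\S4]{APS3}. By the Leray--Hirsch theorem, $K^0({}^eS^*M_c)\otimes\mathbb Q$ is spanned by the classes of two kinds of idempotents. The first are bundle projections over $M_c$, for which $\wres$ is zero. The second are the $\Pi_B$, where $B$ is the odd signature operator of a wedge metric, twisted by a bundle with unitary connection. Locally $B$ is a twisted spin Dirac operator, so $\wres(\Pi_B)=0$ by \eqref{BF}.
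\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Combine Corollary \ref{spectral}(i) with \eqref{parity} if $m$ is even, and with Lemma \ref{idempotent} if $m$ is odd.
\end{proof}

We shall also need that the polar part does not depend on the interior.

\begin{lemma}\label{interior}
Let $D,D'$ be Witt operators on the same bundle that agree near $\partial M_c$. Then $\eta(D',s)-\eta(D,s)$ is regular at zero.
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_D$ and $\Pi'=\Pi_{D'}$. By Proposition \ref{calculus}(iii), only a compact subset of $M$ contributes to the polar part of the difference. So the pole is at most simple, with residue $2\int\wres(\Pi'-\Pi)$. This vanishes for even $m$ by \eqref{parity}.

For odd $m$ put
\[
U=\begin{pmatrix}\Pi&1-\Pi\\1-\Pi&\Pi\end{pmatrix},\qquad\Pi''=U\big(\Pi'\oplus(1-\Pi)\big)U .
\]
Then $U^2=1$ and $\Pi''-(1\oplus0)=U\big((\Pi'-\Pi)\oplus0\big)U$. So $\int\wres(\Pi'')=\int\wres(\Pi'-\Pi)$. The idempotent $\Pi''$ equals $1\oplus0$ outside a compact subset of $M$. Hence it extends by $1\oplus0$ to the double of a large compact submanifold with boundary of $M$. Lemma \ref{idempotent} for this closed manifold shows that the integral is zero.
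\end{proof}

\section{Regularity for the geometric operators}\label{sec-geo}

The Gauss--Bonnet operator anticommutes with a grading that preserves its domain. So do all geometric operators in even dimension. In these cases the eta function is identically zero. In this section $m$ is therefore odd, and $D$ is the spin Dirac or the odd signature operator, satisfying the Witt condition.

\subsection{Pointwise cancellation along a stratum}
\begin{lemma}\label{cancel}
Consider a chart in which \eqref{conic} holds. Let $\varphi\in\cP$ be odd and let $p$ be an interior point of $Z$. Then $\tr\varphi(D_{r,y})(p,p)=O(r^{b+1})$ as $r\to0$.
\end{lemma}

\begin{proof}
We divide by the Riemannian density and regard pointwise traces as functions. The quantity in question is smooth in $(r,y,p)$. Its value at $p=(x,y',z)$ equals the value at $(x,0,z)$ with $y$ replaced by $y+ry'$. So it suffices to treat $y'=0$, for every $y$. The quantity is then independent of the coordinates on $U$, and we choose normal coordinates for $g^B$ centred at $y=0$.

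The operator $D_r:=D_{r,0}$ is the geometric operator of the metric
\[
g_{(r)}=r^{-2}\delta_{r,0}^*g\sim\sum_{j\geq0}r^jg_j,\qquad g_0=dx^2+x^2\kappa(0)+|dy|^2 .
\]
The $g_j$ are wedge tensors that are polynomial in $y$. Put $E=x\partial_x+\sum y_i\partial_{y_i}$ and $\mu=\frac12(x^2+|y|^2)$. Then
\begin{equation}\label{euler}
\mathcal L_Eg_j=(j+2)g_j,\qquad\iota_Eg_0=d\mu .
\end{equation}

\emph{Step 1. Passage to a supertrace.}
Consider the model space $Z'=\R_u\times Z$, whose edge is $\R^{b+1}$, with the metric $G_0=du^2+g_0$. Let $G$ be a wedge metric that is close to $G_0$ on a large ball. We extend it by a cutoff and let $\mathbb D_G$ be its graded spin Dirac or signature operator.

By Fourier transformation in $u$ and the last part of Lemma \ref{normal}, the operator $\mathbb D_{G_0}$ satisfies \eqref{N}. So smooth families of such metrics give Witt families, under the usual identification of their spinor or form bundles. For an even $\varphi_0\in\cP$, let $I(G)$ be the pointwise supertrace of $\varphi_0(\mathbb D_G)$ at $(0,p)$. It is smooth along smooth families, and does not depend on the cutoff.

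We choose $\varphi_0$ so that
\begin{equation}\label{abel}
\varphi(\lambda)=\frac1{2\pi}\frac d{d\lambda}\int_\R\varphi_0\big(\sqrt{\xi^2+\lambda^2}\big)\,d\xi .
\end{equation}
To do so, let $\varphi_1\in\cP$ be the even primitive of $2\pi\varphi$, and let $\varphi_0(|\cdot|)$ be the radial function on $\R^2$ with Fourier transform $\hat\varphi_1(|\cdot|)$. We claim that
\begin{equation}\label{suspension}
\partial_\eps\big|_{\eps=0}\,I\big(du^2+e^{2\eps u}g_{(r)}\big)=c\,\tr\varphi(D_r)(p,p)
\end{equation}
with a constant $c\neq0$.

On half-densities, the positive part of the Dirac operator of this warped product is
\[
L=\partial_u+e^{-\eps u}D_r+\eps\nu,
\]
up to a unitary bundle map and the choice of orientation. In the spin case $\nu=0$. In the signature case $D_r$ occurs twice, and $\nu$ is multiplication by a real number that depends on the form degree, cf.\ \cite[\S5]{BS1}. By finite propagation speed we may replace $u$ in the exponent by a compactly supported function that equals $u$ on a long interval.

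The first variation is linear in the perturbation. The term $\eps\nu$ contributes nothing, because $\partial_u+D_r+\eps\nu$ is a normal operator. So we drop it, and use the spectral theorem to replace $D_r$ by a real number $\lambda$. Then $L^*L-LL^*=2\eps\lambda e^{-\eps u}$ on the long interval. Write $\varphi_0(\lambda)=\Lambda(\lambda^2)$. The $\eps$-derivative of the kernel of $\Lambda(L^*L)-\Lambda(LL^*)$ at the origin is
\[
2\lambda\,\Lambda'(-\partial_u^2+\lambda^2)(0,0)=\frac\lambda\pi\int_\R\Lambda'(\xi^2+\lambda^2)\,d\xi .
\]
By \eqref{abel} this equals $\varphi(\lambda)$, which proves \eqref{suspension}.

\emph{Step 2. A change of coordinates.}
Put $K=uE-\mu\,\partial_u$, and let $\Theta_\eps$ be the local flow of $-K$. It acts on $[0,\infty)\times\R^{b+1}$ and is the identity on $F$. So it preserves wedge tensors and, locally, the space $\cH_+$. Set
\[
G_{r,\eps}=\Theta_\eps^*\big(du^2+e^{2\eps u}g_{(r)}\big).
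\]
Then $I(G_{r,\eps})$ is the supertrace for the warped product at the point $\Theta_\eps(0,p)$. For $\eps=0$ this supertrace vanishes at every point, by reflection in $u$. Hence $\partial_\eps|_{\eps=0}I(G_{r,\eps})$ is still given by \eqref{suspension}.

We write products of one-forms as symmetric products. Then
\[
\mathcal L_K\big(du^2+g_{(r)}\big)=u\,\mathcal L_Eg_{(r)}+2\,du\,\big(\iota_Eg_{(r)}-d\mu\big).
\]
With \eqref{euler} this gives
\begin{equation}\label{gamma}
\partial_\eps\big|_{\eps=0}G_{r,\eps}\sim-\sum_{j\geq1}r^j\gamma_j,\qquad\gamma_j=j\,u\,g_j+2\,du\,\iota_Eg_j .
\end{equation}
The purpose of this step is that \eqref{gamma} has no term with $j=0$.

\emph{Step 3. Counting directions.}
The group $O(b+1)$ acts on the variables $(u,y)$. It fixes $G_0$ and $(0,p)$. We say that a wedge tensor on $Z'$ has \emph{rank at most $j$} if it is a finite sum of wedge tensors, each invariant under the common stabiliser of some $j$ linear forms on $\R^{b+1}$. We claim that $g_j$ and $\gamma_j$ have rank at most $j$ for all $j\geq1$.

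By polarisation, a wedge tensor that is polynomial in $(u,y)$ is a sum of terms $\ell^n(d\ell')^i\beta$ with $0\leq i\leq2$. Here $\ell,\ell'$ are linear forms and $\beta$ is a tensor on the cone $[0,\infty)\times F$. Such a tensor has rank at most $2$. This settles $j\geq2$.

For $j=1$ we use \eqref{conic}. In normal coordinates $g^B$ does not contribute to $g_1$. So $g_1$ is the sum of $x^2\sum y_i\,\partial_{y_i}\kappa(0)$ and of a tensor, coming from $q$, whose coefficients do not depend on $y$. It is therefore a sum of terms as in the left column below. The right column gives the corresponding terms of $\gamma_1$:
\[
\begin{array}{l|l}
\ell\,\sigma\quad\text{with }\iota_E\sigma=0\quad&\quad u\ell\,\sigma\\[2pt]
\sigma&\quad u\,\sigma+2\,du\,\iota_E\sigma\\[2pt]
\beta\,d\ell&\quad\beta\,(u\,d\ell+\ell\,du)+\beta(E)\,du\,d\ell\\[2pt]
a\,d\ell^2&\quad a\,(u\,d\ell^2+2\ell\,du\,d\ell)
\end{array}
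\]
Here $\ell$ is a linear form in $y$, and $a,\beta,\sigma$ are a function, a one-form and a symmetric two-tensor on the cone.

The entries on the left involve only one linear form, and so does the second entry on the right. Put $\ell_t=\ell+tu$. The other three entries on the right are the derivatives at $t=0$ of
\[
\tfrac12\ell_t^2\,\sigma,\qquad\beta\,\ell_t\,d\ell_t+\tfrac12\beta(E)\,(d\ell_t)^2,\qquad a\,\ell_t\,(d\ell_t)^2 .
\]
These are polynomials in $t$, so their derivatives are linear combinations of their values. Each value involves only one linear form. This proves the claim.

\emph{Step 4. Conclusion.}
Let $I_n$ be the $n$-th derivative of $I$ at $G_0$, a multilinear form on wedge tensors. By the chain rule and \eqref{gamma}, the coefficient of $\eps r^j$ in the Taylor series of $I(G_{r,\eps})$ is a linear combination of terms
\[
I_{n+1}(\gamma_{j_0},g_{j_1},\dots,g_{j_n}),\qquad j_0+\dots+j_n=j,\quad\text{all }j_i\geq1 .
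\]
Let $j\leq b$. Any $j$ linear forms on $\R^{b+1}$ are fixed by a reflection. By Step 3, each term above is therefore a sum of terms $I_{n+1}(T_0,\dots,T_n)$ in which all $T_i$ are invariant under a common reflection. This reflection is an orientation reversing isometry of $G_0+\sum c_iT_i$ that fixes $(0,p)$. It acts trivially on $F$, so it respects the spin structure and the flat bundle, and it reverses the grading. Hence $I(G_0+\sum c_iT_i)=0$ for all small $c_i$.

Thus the coefficient of $\eps r^j$ vanishes for $j\leq b$, and the lemma follows from \eqref{suspension}.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Let $\varphi\in\cP$ be odd. We show by induction on $l$ that $\cZ_\varphi(\chi,D;s)$ is holomorphic for $\Re s>-1$, for every $\chi\in C^\infty(M_c)$ of depth at most $l$. For $l=0$ this follows from \eqref{local} and \eqref{BF}.

For $l\geq1$ we use \eqref{recursion} with $Q=\chi$, in charts where \eqref{conic} holds. By \eqref{unscale} and induction, $\Phi(r,s)$ has no poles in $\Re s>-1$ if $r>0$. Its Laurent coefficients are smooth in $r$, so the same is true for $r=0$.

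Now apply Lemma \ref{cancel} to the functions $\varphi(h\,\cdot)$ with $0<h\leq1$. The diagonal densities in \eqref{Phi} are smooth in $r$ with values in $L^1$, and their Taylor coefficients of order at most $b$ vanish pointwise. By Proposition \ref{calculus}(ii) we may differentiate under the $h$-integral when $\Re s$ is large. Hence $\Phi_n(s)=0$ for $n\leq b$, first for large $\Re s$ and then for all $s$.

It follows that \eqref{recursion} converges for $\Re s>-1$. This completes the induction, and the case $\chi=1$ is the theorem. \qed

\section{The polar part for allowable operators}\label{sec-upper}

We now prove the upper bounds and the formulae in Theorems \ref{A} and \ref{B}.

Let $D=D_0+P$ be an allowable Witt operator, and let $k\geq1$. By Lemma \ref{interior} we may replace $P$ by $\theta(\rho/\eps)P\,\theta(\rho/\eps)$ with $\eps$ small. Indeed, the edge symbol of $\rho P$ is $O(\rho)$, so that after this change $D_\tau=D_0+\tau P$ is elliptic for all $\tau\in[0,1]$. These operators have the same normal operators as $D$, so they are Witt operators by Lemma \ref{normal}.

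By Theorem \ref{C} and Corollary \ref{spectral}(iii),
\begin{equation}\label{polar}
\big[\eta(D,s)\big]=-\int_0^1\big[s\,\zeta(P,D_\tau;s+1)\big]\,d\tau,
\end{equation}
where the brackets denote polar parts at $s=0$. Corollary \ref{spectral}(i) now gives \eqref{leading}, and hence Theorem \ref{A}(i). By Corollary \ref{spectral}(ii) the pole has order at most $k'$. In particular there is no pole if $m=2$. If $m\geq4$ is even, Corollary \ref{spectral}(ii) and \eqref{parity} lower the bound to $k'-1$.

Next consider a stratum of depth one and dimension $b$. By Proposition \ref{induction}(ii) with $j=-1$, we have in a distinguished chart
\[
\wres(P|D_\tau|^{-1})\in x^{-b}\,C^\infty\,|dx\,dy\,dz| .
\]
If $b=0$, there is no term $dx/x$. So the residue vanishes for isolated singularities.

Finally let $m=3$ and $b=1$. By \eqref{scaling} at $r=0$, the term $dx/x$ is determined by $\wres(P_{0,y}|N|^{-1})$, where $N$ is the geometric operator of $dx^2+x^2\kappa+dy^2$. The link has dimension one, so this metric is flat. In Euclidean coordinates and a parallel frame, the complete symbol of $|N|^{-1}$ is $|\xi|^{-1}$. The symbol of $P_{0,y}|N|^{-1}$ therefore has components only in degrees $0$ and $-1$, and its residue density is zero.

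Thus for $m=3$ the hypothesis of Corollary \ref{spectral}(ii) holds with $k'=1$. By \eqref{polar} there is no pole, in any depth. This proves Theorem \ref{A}(ii) and the upper bounds of Theorem \ref{B}.

\section{Operators with poles of maximal order}\label{sec-ex}

All our examples have the form $D_0+\tau V$, with $V\in C^\infty(M_c)$ real. Suppose that $\zeta(V,D_0;s)$ has a pole of order $n+1\geq2$ at $s=1$. By Corollary \ref{spectral}(iii), the coefficient of $s^{-n}$ in $\eta(D_0+\tau V,s)$ then has non-zero derivative at $\tau=0$. So this coefficient is non-zero for all small $\tau\neq0$.

For odd $m$ we let $D_0$ be the spin Dirac operator. Let $e(g)\,\dvol_g$ be the coefficient of $t^{-1/2}$ in the local expansion of $\tr e^{-tD_0^2}(p,p)$. It equals $\frac{\sqrt\pi}2\wres(|D_0|^{-1})$, and $e(c^2g)=c^{1-m}e(g)$ for constants $c>0$. By Corollary \ref{spectral}(i), we obtain a pole of order $k$ as soon as
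\begin{equation}\label{criterion}
\Res_k\big(V\,e(g)\,\dvol_g\big)\neq0 .
\end{equation}

We denote by $\Sigma F$ the manifold $[0,1]\times F$, with a metric that is an exact cone over $F$ near both ends. All tori $T^n$ are flat.

\subsection{Depth one, odd dimension and $1\leq b\leq m-3$}
Let $\kappa$ be the product metric on $F=S^2\times T^{m-b-3}$, where $S^2$ is the unit sphere. Give $F$ the metric $\eps^2\kappa$, and put $M_c=T^b\times\Sigma F$. This metric is admissible in the sense of \cite{PV1}. The Dirac operator of $F$ is invertible, so the geometric Witt condition holds for small $\eps$.

Near the edges, homogeneity gives $e(g)=c(\eps)\,x^{1-m}$. Near $x=1$, the model metric multiplied by $\eps^{-2}$ converges smoothly, as $\eps\to0$, to a metric that is locally isometric to $\R^{m-2}\times S^2$. Hence $\eps^{m-1}c(\eps)$ tends to $e(\R^{m-2}\times S^2)$.

The Dirac operator of $S^2$ has eigenvalues $\pm n$, $n\geq1$, each with multiplicity $2n$. With the Riemann zeta function $\zeta_R$, its heat trace is
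\[
\sum_{n\geq1}4n\,e^{-tn^2}\sim\frac2t+4\sum_{j\geq0}\frac{(-t)^j}{j!}\,\zeta_R(-1-2j).
\]
Taking $j=(m-3)/2$, we see that $e(\R^{m-2}\times S^2)$ is a non-zero multiple of $\zeta_R(2-m)$. This number is non-zero because $m$ is odd. So $c(\eps)\neq0$ for small $\eps$.

Near the edges, $e(g)\,\dvol_g=c(\eps)\,x^{-b}\,dx\,dy\,\dvol_F$. Hence \eqref{criterion} holds for any $V$ that equals $x^{b-1}$ near both edges. For $b=1$ we may take $V=1$.

\subsection{A refined stratification}\label{flag}
The remaining examples start from a simple edge space with an edge $T^{m-2}$. Near this edge the metric is
\begin{equation}\label{flat}
|dy|^2+dx^2+x^2dz^2,\qquad z\in\R/\tfrac{2\pi}3\mathbb Z .
\end{equation}
Let $1\leq k\leq m-2$. We refine the stratification by a flag of coordinate subtori
\[
Y_1\subset\dots\subset Y_k=T^{m-2},
\]
where $b_i=\dim Y_i$ equals $i$ for $i<k$. This gives a space of depth $k$. Its resolution is obtained by blowing up the preimages of $Y_1,\dots,Y_{k-1}$, in this order.

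Let $r_i$ be the distance to $Y_i$ in the metric \eqref{flat}, and put $r_0=1$. Near $Y_1$, the functions $x_i=r_i/r_{i-1}$ define the boundary hypersurfaces, and
\begin{equation}\label{volume}
x=x_1\cdots x_k,\qquad\dvol=\prod_{i=1}^kx_i^{\,m-1-b_i}\cdot\Omega,
\end{equation}
where $\Omega$ is a smooth positive density. The metric \eqref{flat} is an exact cone transversally to each new stratum, so it is asymptotically conic. Moreover, $x$ is still a total boundary defining function. So the refinement changes neither the condition \eqref{W} nor the self-adjoint domain.

\subsection{Odd dimension $m\geq5$ and $1\leq k\leq m-2$}
We apply \S\ref{flag} to one edge of $T^{m-2}\times\Sigma S^1$, with the bounding spin structure on $S^1$. The Dirac operator of the link has spectrum $3(\mathbb Z+\frac12)$, so the Witt condition holds. Near this edge we change the metric to
\[
g=|dy|^2+dx^2+w^2dz^2,\qquad w=x\,(1+\eps\,x_k^2\cos3z).
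\]
Here $x_k=x/r$, where $r$ is a function of $(x,y)$ that equals $r_{k-1}$ near $Y_{k-1}$ and is smooth and positive elsewhere. For $k=1$ we take $r=1$.

The change is $O(x^2)$ along the open stratum in $Y_k$. Along $Y_i$ for $i<k$ it only alters the metric of the link, because $x_k$ is invariant under dilations about $Y_i$. So $g$ is asymptotically conic. The Witt condition persists for small $\eps\neq0$, by the stability of \eqref{W2}. For $k=1$ the metric is admissible, and the geometric Witt condition holds.

We use the leading terms of the heat invariants \cite{BGO}. For an operator $\nabla^*\nabla-\mathcal E$, the coefficient of $(4\pi t)^{-m/2}t^n$ in the pointwise heat trace is
\[
\frac{n!}{(2n+1)!}\,\Delta^{n-1}\tr\big(n\scal+(4n+2)\,\mathcal E\big),\qquad\Delta=\operatorname{div}\operatorname{grad},
\]
plus terms that are at least quadratic in $\mathcal E$, the curvatures and their derivatives. For $D_0^2$ we have $\mathcal E=-\scal/4$. Taking $n=(m-1)/2$, we get
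\[
e(g)=c_m\,\Delta^{(m-3)/2}\scal+\cdots,\qquad c_m\neq0 .
\]
The omitted terms contain at most $m-5$ derivatives of the curvature in total.

We compute as $x\to0$ with $r$ bounded below. The non-zero curvature components of $g$ are $-w^{-1}\partial\partial'w$, where $\partial,\partial'$ are derivatives in $(x,y)$. They are smooth up to $x=0$, so the omitted terms are $O(x^{5-m})$. Also
\[
\scal=-12\,\eps\,r^{-2}\cos3z+O(x).
\]
To leading order, $\Delta$ maps $x^{-2j}\cos3z$ to $(4j^2-9)\,x^{-2j-2}\cos3z$, and $4j^2\neq9$. Hence
\[
e(g)=r^{1-m}\,x_k^{3-m}\big(c\cos3z+O(x_k)\big),\qquad c\neq0 .
\]
For $k\geq2$ this extends to a neighbourhood of $Y_{k-1}$ by homogeneity. The bracket is smooth on the resolution by Proposition \ref{induction}(ii). By \eqref{volume}, near a corner of codimension $k$,
\[
e(g)\,\dvol_g=x_k^{4-m}\prod_{i<k}x_i^{-b_i}\,\big(c\cos3z+O(x_k)\big)\,\Omega .
\]
Let $\chi\geq0$ be a bump function at a point of such a corner. Since $m\geq5$ and all $b_i\geq1$, the function
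\[
V=\chi\,\cos(3z)\,x_k^{m-5}\prod_{i<k}x_i^{\,b_i-1}
\]
is smooth. It satisfies \eqref{criterion}, so we obtain a pole of order $k$. The case $k=1$ is the case $b=m-2$ of Theorem \ref{A}, whose proof is now complete.

\subsection{Even dimension $m\geq4$ and $2\leq k\leq m-2$}
Let $\mathbb Z_3$ act by rotations on the hexagonal torus $T^2$. We apply \S\ref{flag} to one edge of $T^{m-2}\times(T^2/\mathbb Z_3)$, and take $D_0=d+d^*$. Before the refinement the geometric Witt condition holds, so $D_0$ is a Witt operator.

Invariant $H^1$-forms on $T^m$ satisfy $x^{-1/2}u\in L^2$, so they lie in the domain of $D_0$. Since both operators are self-adjoint, $D_0$ is the invariant part of $d+d^*$ on $T^m$. Each non-trivial rotation moves a point near the edge by $\sqrt3\,x$, and has trace $2^{m-2}$ on $\Lambda^*\R^m$. The method of images gives, uniformly near the edge,
\[
\tr e^{-tD_0^2}(p,p)=(4\pi t)^{-m/2}\big(2^m+2^{m-1}e^{-3x^2/4t}\big)+O(t^\infty).
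\]
For $\Re s<m$ we have
\[
\int_0^\infty t^{(s-m)/2-1}e^{-3x^2/4t}\,dt=\Gamma\big(\tfrac{m-s}2\big)\,(3x^2/4)^{(s-m)/2}.
\]
The part $t\geq1$ of this integral is holomorphic there, and bounded uniformly in $x$. Let $V$ be supported near the edge. Up to a function holomorphic for $0<\Re s<m$, we conclude that $\zeta(V,D_0;s)$ is the continuation from the strip $m-2<\Re s<m$ of
\[
c(s)\int V\,x^{s-m}\,\dvol ,
\]
where $c$ is holomorphic and $c(1)\neq0$.

Take $V=\chi\prod_{i\leq k}x_i^{\,b_i-1}$, with $\chi$ as above. By \eqref{volume} the integral equals $\int\chi\prod x_i^{\,s-2}\,\Omega$, which has a pole of order $k$ at $s=1$. So $\eta(D_0+\tau V,s)$ has a pole of order $k-1$ for small $\tau\neq0$.

\subsection{Depth $m-1$}
For $m\geq4$ we take the example of depth $m-2$, and declare a point of $Y_1$ outside the support of $V$ to be a further stratum. The metric is an exact cone about this point. The operator and its domain do not change, so neither does the pole. This completes the proof of Theorem \ref{B}.

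\section{An open problem}

Theorem \ref{B} settles the question for allowable operators. For general Witt operators, the bound $k$ of Theorem \ref{D} is attained in odd dimension. In even dimension we do not know whether it can always be lowered to $k-1$ when $k\geq1$. The argument of \S\ref{sec-upper} proves this whenever $D$ differs by an element of $\Diff^1_e$ from a Witt operator that anticommutes with a grading. The first open case is that of an arbitrary Witt operator on a simple edge space of even dimension.

\end{document}
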